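\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Iq}{\mathcal{A}_Q}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\de}{\partial}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pt}[1]{\left\llbracket #1\right\rrbracket}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\title{The Minkowski estimate for Dir-minimizing $Q$-valued functions\\ via an abstract entropy bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of a theorem of Focardi, Marchese and Spadaro
(\textit{J. Funct. Anal.}, 268 (2015), 3290--3325): the multiplicity $Q$ points of a nontrivial
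Dir-minimizing $Q$-valued function of $n$ variables form a set of Minkowski dimension at most $n-2$.
The proof combines Almgren's monotonicity formula with the second derivative of the entropy along the
heat flow. It needs no stratification, no tangent functions and no iterated covering.
It also yields the optimal volume bound, previously obtained through the Reifenberg theorem of Naber and Valtorta.
\end{abstract}

\section{Introduction}

\paragraph{An abstract volume estimate.}
Bounds on the volume of the tubular neighborhoods
$\cT_r(E):=\{x:\dist(x,E)<r\}$ of a singular set $E$ are usually proved by refining a covering of $E$
one scale after another. This is the scheme of the quantitative stratification of Cheeger and Naber \cite{CN},
of its abstract form in \cite{FMS}, and of the sharp theory of Naber and Valtorta \cite{NV}.
We replace it with one differential inequality, which proves the following principle.

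\begin{quotation}
\noindent\textsc{Entropy bound:}
\textit{if a set is approximated at every location and scale by planes of codimension $d$, and at each of its
points the errors are square summable over the scales, then its $r$-neighborhood has volume at most $Cr^d$.}
\end{quotation}

To prove it, we let the uniform measure on an $r$-net of the set evolve by the heat equation.
The planes force its entropy $S(t)$ to satisfy $S''\le -d/(2t^2)$, up to an error.
Two integrations then bound the number of points in the net.

The formulas for $S'$ and $S''$ are classical \cite{Stam,BE,Vil}. Their expression through a conditional covariance is
familiar from estimation theory \cite{GWSV,WV} and from stochastic localization \cite{El}, which suggested the argument.
The closest work in geometric measure theory that we know is by De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR},
who build on earlier ideas of Gennaioli and Rindler. They use the entropy of a heated measure in the opposite
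direction, to bound from below the size of a set carrying a PDE-constrained measure.

\paragraph{Application to $Q$-valued functions.}
Let $\Iq(\R^m)$ be Almgren's space of unordered $Q$-tuples $\sum_{l=1}^Q\pt{p_l}$ of points of $\R^m$, and let
$\Omega\subset\R^n$ be a bounded connected open set with smooth boundary.
A function $u\in W^{1,2}(\Omega,\Iq(\R^m))$ is \emph{Dir-minimizing} if it minimizes $\int_\Omega|Du|^2$ among
functions with the same trace. Such a function is continuous, and we set
\[
\Delta_Q:=\{x\in\Omega:\ u(x)=Q\pt{p}\text{ for some }p\in\R^m\}.
\]
Almgren \cite{Alm} proved that $\Delta_Q$ is either all of $\Omega$ or has Hausdorff dimension at most $n-2$
(see also \cite{DS}). The main theorem of Focardi, Marchese and Spadaro \cite[Theorem~1.1]{FMS} gives the same bound for the
Minkowski dimension. We prove it in the following stronger form.

\begin{thm}\label{t:main}
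Let $u:\Omega\to\Iq(\R^m)$ be Dir-minimizing, with $\Delta_Q\ne\Omega$.
For every $\Omega'\subset\subset\Omega$ there is $C>0$ such that
\begin{equation}\label{e:main}
|\cT_r(\Delta_Q\cap\Omega')|\le C\,r^2\qquad\forall\;0<r<\dist(\Omega',\de\Omega).
\end{equation}
In particular, the bound $C(\kappa_0)\,r^{2-\kappa_0}$ holds in the same range for every $\kappa_0>0$,
and $\Delta_Q\cap\Omega'$ has Minkowski dimension at most $n-2$.
\end{thm}

Connectedness is implicit in \cite{FMS}; on a disconnected set the statement must be read component by component.

Estimate \eqref{e:main} is due to De Lellis, Marchese, Spadaro and Valtorta \cite{DMSV}, so only the proof is new.
From \cite{NV,DMSV} we borrow the idea that the variation of the frequency controls the squared distance from a plane.
We use no result of \cite{CN,FMS,NV,DMSV}, nor Almgren's dimension bound.
All that we quote are the basic properties of Sobolev and Dir-minimizing $Q$-valued functions recalled in \S~\ref{s:prelim}.

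\paragraph{Organization of the note.}
The abstract estimate is stated in \S~\ref{s:abstract} and proved in \S~\ref{s:proof}, where we also compare it with the
earlier methods. After the preliminaries in \S~\ref{s:prelim}, we verify its hypotheses for $\Delta_Q$ in \S~\ref{s:Q}.

\section{Abstract volume estimate}\label{s:abstract}

\subsection{Structural hypotheses}\label{s:hyp}
Let $K\subset\R^n$ be a nonempty compact set of diameter at most $1$, let $d\in\{1,\dots,n\}$, and let $p,M\ge0$.
Suppose that to each $y\in K$ is associated a measurable function $W(y,\cdot):(0,1]\to[0,\infty)$, and that the following hold.
\begin{itemize}
\item[(i)] For every $x\in K$ and $r\in(0,1]$ there is an affine $(n-d)$-plane $V_{x,r}$ such that
\[
\dist(y,V_{x,r})^2\le r^2\Big(1+\frac{|x-y|}{r}\Big)^{p}\,W(y,r)\qquad\forall\;y\in K.
\]
\item[(ii)] For every $y\in K$ we have $\displaystyle\int_0^1W(y,r)\,\frac{dr}{r}\le M$.
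\end{itemize}
The constant $M$ need not be small, and no measurability of $(x,r)\mapsto V_{x,r}$ is required.

\subsection{Volume of the tubular neighborhoods}

\begin{thm}\label{t:abstract}
If \textup{(i)} and \textup{(ii)} hold, then $|\cT_r(K)|\le C(n,p,M)\,r^d$ for every $r\in(0,1]$.
\end{thm}

\section{Proof of the abstract estimate and comparison with covering arguments}\label{s:proof}

Let $\gamma_t(x):=(2\pi t)^{-n/2}e^{-|x|^2/(2t)}$. Given $y_1,\dots,y_N\in\R^n$, set
\[
f(x,t):=\frac1N\sum_{i=1}^N\gamma_t(x-y_i),\qquad S(t):=-\int_{\R^n}f\log f\,dx.
\]
For fixed $(x,t)$ the weights $a_i:=\gamma_t(x-y_i)/(Nf(x,t))$ add up to $1$. We denote the corresponding mean and covariance by
\[
\bar y:=\sum_i a_iy_i,\qquad \Sigma:=\sum_i a_i\,(y_i-\bar y)\otimes(y_i-\bar y).
\]
We include the proof of the following classical identities, in which matrices carry the Hilbert--Schmidt norm.

\begin{lem}\label{l:heat}
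For every $t>0$,
\[
S'(t)\ge0\qquad\text{and}\qquad
-t^2S''(t)=\frac12\int_{\R^n}f\,\Big|\Id-\frac{\Sigma}{t}\Big|^2dx.
\]
\end{lem}

\begin{proof}
Set $\phi:=\log f$. Then $\de_tf=\frac12\Delta f$ and $\de_t\phi=\frac12(\Delta\phi+|\nabla\phi|^2)$.
Locally uniformly in $t$, the function $f$ has Gaussian decay, while $\phi$ and its derivatives grow at most polynomially.
We may therefore differentiate under the integral and integrate by parts. This gives $2S'=\int f|\nabla\phi|^2\ge0$ and
\begin{align*}
2S''&=\int\tfrac12\,\Delta f\,|\nabla\phi|^2+f\,\nabla\phi\cdot\nabla\Delta\phi+\nabla f\cdot\nabla|\nabla\phi|^2\\
&=\int f\Big(\nabla\phi\cdot\nabla\Delta\phi-\tfrac12\Delta|\nabla\phi|^2\Big)=-\int f\,|\nabla^2\phi|^2 .
\end{align*}
Finally, $\nabla\phi=(\bar y-x)/t$ and $\nabla a_i=a_i(y_i-\bar y)/t$, so that $\nabla^2\phi=-\Id/t+\Sigma/t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:abstract}]
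We may assume $0\in K$. Fix $r\in(0,1]$, let $\{y_1,\dots,y_N\}$ be a maximal subset of $K$ with mutual distances at least $r$,
and define $f$ and $S$ as above. By maximality $|\cT_r(K)|\le N|B_{2r}|$, so we need to bound $Nr^n$.

\medskip\noindent\emph{Step 1: the entropy at times $r^2$ and $1$.}
A ball of radius $(j+1)r$ contains at most $(2j+3)^n$ of the points $y_i$. Hence
\[
f(x,r^2)\le \frac{1}{Nr^n}\sum_{j\ge0}(2j+3)^ne^{-j^2/2}=\frac{C(n)}{Nr^n}.
\]
Since $|y_i|\le1$, we also have $-\log f(x,1)\le C(n)(1+|x|^2)$ and $\int|x|^2f(x,1)\,dx\le n+1$.
As $f(\cdot,t)$ is a probability density, it follows that
\begin{equation}\label{e:ends}
S(r^2)\ge\log(Nr^n)-C(n),\qquad S(1)\le C(n).
\end{equation}

\medskip\noindent\emph{Step 2: the differential inequality.}
Fix $x\in\R^n$ and $t\in(0,1]$. Let $x'$ be a point of $K$ nearest to $x$, so that $|x'-y_i|\le2|x-y_i|$ for all $i$.
Let $P$ be the orthogonal projection onto the $d$-dimensional normal space of $V:=V_{x',\sqrt t}$.
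Expanding the inequality $|(\Id-\Sigma/t)-P|^2\ge0$, we get
\[
\frac12\Big|\Id-\frac\Sigma t\Big|^2\ge\frac d2-\frac{\tr(P\Sigma)}t .
\]
The mean minimizes the quadratic deviation, so hypothesis (i) yields
\[
\frac{\tr(P\Sigma)}{t}=\frac1t\sum_ia_i|P(y_i-\bar y)|^2
\le\frac1t\sum_ia_i\dist(y_i,V)^2
\le\sum_ia_i\Big(1+\frac{2|x-y_i|}{\sqrt t}\Big)^pW(y_i,\sqrt t).
\]
Combine these two inequalities, which eliminates $P$ and $V$. Then multiply by $f$ and integrate in $x$.
Since $fa_i=\gamma_t(x-y_i)/N$, Lemma~\ref{l:heat} gives
\begin{equation}\label{e:ode}
-t^2S''(t)\ge\frac d2-\frac{C_0}N\sum_iW(y_i,\sqrt t),
\qquad C_0:=\int_{\R^n}(1+2|z|)^p\gamma_1(z)\,dz .
\end{equation}

\medskip\noindent\emph{Step 3: integration.}
By Taylor's formula, the inequality $S'(1)\ge0$, \eqref{e:ode} and hypothesis (ii),
\begin{align*}
S(r^2)&=S(1)-(1-r^2)S'(1)+\int_{r^2}^1(t-r^2)\,S''(t)\,dt\\
&\le S(1)-\frac d2\int_{r^2}^1\frac{t-r^2}{t^2}\,dt+\frac{C_0}N\sum_i\int_0^1W(y_i,\sqrt t)\,\frac{dt}t\\
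&\le S(1)+d\log r+\frac d2+2C_0M .
\end{align*}
Together with \eqref{e:ends}, this gives $Nr^n\le C(n)\,e^{2C_0M}r^d$.
\end{proof}

\subsection{Comparison with covering arguments}
The proof in \cite{FMS} measures the distance of a solution from classes of homogeneous solutions and studies their spines.
It then sorts the points according to their good and bad scales, and iterates a covering for each pattern of scales.
An $\varepsilon$-regularity statement finally identifies $\Delta_Q$ with one of the resulting strata.
The loss $\kappa_0$ comes from the number of patterns and from the constant paid at each refinement.
Here all the scales are integrated at once in Step~3, and each point $y_i$ enters only through its own integral (ii).

The proof in \cite{DMSV} removes the loss by means of the Reifenberg theorem of \cite{NV}, a further inductive covering,
and an estimate comparing the frequency at different centers. The first two are replaced by Theorem~\ref{t:abstract}.
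The third is avoided in \S~\ref{s:planes} by working modulo multiples of $u$.
We do not address the rectifiability proved in \cite{DMSV}.

\section{Preliminary results on Dir-minimizing $Q$-valued functions}\label{s:prelim}

We use the notation of \cite{DS}; in particular $\cG$ is the metric of $\Iq(\R^m)$.
After choosing a measurable selection $u=\sum_l\pt{u_l}$, we regard $u$ and its approximate directional derivatives
$\de_eu$ as the $\R^{Qm}$-valued functions $(u_l)_l$ and $(Du_l\,e)_l$.
Their norms and scalar products do not depend on the selection.
The usual product rule holds for multiplication by smooth scalar functions, and $|\de_i\,\cG(u,T)|\le|\de_iu|$ a.e.\ for every
$T\in\Iq(\R^m)$ (see \cite[Definition~0.5, Propositions~2.8 and~2.17]{DS}).

If $u$ is Dir-minimizing, so is the function obtained by subtracting the average $\frac1Q\sum_lu_l$ from each value
\cite[Lemma~3.23]{DS}. This operation does not change $\Delta_Q$. We therefore assume from now on that $u$ has zero average
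and $u\not\equiv Q\pt0$. Then $\Delta_Q=\{x:u(x)=Q\pt0\}$, which is closed in $\Omega$.

\subsection{Frequency function}\label{s:freq}
Let $n\ge2$. For $0<r<\dist(x,\de\Omega)$ set
\[
D(x,r):=\int_{B_r(x)}|Du|^2,\qquad H(x,r):=\int_{\de B_r(x)}|u|^2,\qquad h(x,r):=\int_{B_r(x)}|u|^2,
\]
and $I:=rD/H$ wherever $H>0$. Primes denote derivatives in $r$.
By \cite[Proposition~3.2 and the proof of Theorem~3.15]{DS}, $D$ and $H$ are locally absolutely continuous in $r$, and for a.e.\ $r$
\[
D=\int_{\de B_r(x)}\langle\de_\nu u,u\rangle,\qquad
D'=\frac{n-2}r\,D+2\int_{\de B_r(x)}|\de_\nu u|^2,\qquad
H'=\frac{n-1}r\,H+2D .
\]
Where $H>0$, these identities give $I'=\frac{2r}H\int_{\de B_r(x)}|\de_\nu u|^2-\frac2rI^2$.
Equivalently, for every $\alpha\in\R$,
\begin{equation}\label{e:mono}
\int_{\de B_r(x)}|r\,\de_\nu u-\alpha u|^2=H\,\Big(\frac r2\,I'+(\alpha-I)^2\Big).
\end{equation}
Taking $\alpha=I$ shows that $I'\ge0$, which is Almgren's monotonicity. Moreover $H$ is nondecreasing, and
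\begin{equation}\label{e:logH}
r\,(\log H)'=n-1+2I .
\end{equation}

In fact $H$ never vanishes. If $H(x,\cdot)>0$ on $(a,R]$ with $a>0$, then $(\log H)'$ is bounded there by \eqref{e:logH}
and the monotonicity of $I$, so $H(x,a)>0$. Thus, if $H(x,r)=0$ for one $r$, then $u=Q\pt0$ on the whole ball
$B_{\dist(x,\de\Omega)}(x)$. By connectedness this would force $u\equiv Q\pt0$.

\subsection{Compactness}\label{s:cpt}
Let $v_j:B_1\to\Iq(\R^m)$ be Dir-minimizing, with $v_j(0)=Q\pt0$ and uniformly bounded energies.
Then a subsequence converges locally uniformly to a function which is Dir-minimizing in every Lipschitz domain
$U\subset\subset B_1$. This follows from the interior H\"older estimate \cite[Theorem~3.9]{DS}, the Ascoli--Arzel\`a theorem
and \cite[Proposition~3.20]{DS}.

\subsection{Functions of one variable}
Every $Q$-valued $W^{1,2}$ function on a bounded interval is a sum $\sum_l\pt{g_l}$ of single-valued $W^{1,2}$ functions
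\cite[Proposition~1.2]{DS}. This has the following consequence, which is the source of the codimension two.
We write $z=(z',z_n)\in\R^{n-1}\times\R$ and allow $n=1$.

\begin{lem}\label{l:rigid}
Let $w$ be Dir-minimizing in $U=(-a,a)^n$, with zero average and $w(0)=Q\pt0$.
If $e^{-\lambda\cdot z'}w(z)$ is independent of $z'$ for some $\lambda\in\R^{n-1}$, then $w\equiv Q\pt0$.
\end{lem}

\begin{proof}
By Fubini's theorem, $e^{-\lambda\cdot z'}w$ is a $W^{1,2}$ function of $z_n$. Hence $w=\sum_l\pt{w_l}$ with
$w_l(z)=e^{\lambda\cdot z'}g_l(z_n)$, where $g_l\in W^{1,2}(-a,a)$ and $g_l(0)=0$.
The energy of $w$ is the sum of the energies of the sheets of any $W^{1,2}$ selection.
By minimality, each such sheet is therefore harmonic.

Exchanging $w_l$ and $w_k$ on $\{z_n>0\}$ produces another $W^{1,2}$ selection, since both vanish on $\{z_n=0\}$.
So the function equal to $w_l$ for $z_n<0$ and to $w_k$ for $z_n>0$ is harmonic too.
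By analyticity it coincides with both $w_l$ and $w_k$ in $U$. Thus all the sheets are equal, and their average is zero.
\end{proof}

\section{Minkowski estimate for Dir-minimizing $Q$-valued functions}\label{s:Q}

Let $n\ge2$, and fix a nonempty compact set $K\subset\Delta_Q$ of diameter at most $1$ with $\dist(K,\de\Omega)>4$.
Since $H(\cdot,4)$ is continuous and positive on $K$, the numbers
\[
\Lambda:=\sup_{x\in K}I(x,4),\qquad q:=n+2\Lambda
\]
are finite. For $x\in K$, by \eqref{e:logH} the function $s^{1-q}H(x,s)$ is nonincreasing on $(0,4]$.
Integrating, we get $h(x,r)\ge rH(x,r)/q$, that is, $rh'\le qh$. Hence, for $x\in K$ and $0<r\le R\le4$,
\begin{equation}\label{e:growth}
rH(x,r)\le q\,h(x,r),\qquad r^2D(x,r)\le q\Lambda\,h(x,r),\qquad h(x,R)\le(R/r)^q\,h(x,r).
\end{equation}

\subsection{Two nondegenerate directions}
For $x\in K$ and $r\in(0,1]$, let $\Pi=\Pi_{x,r}$ be the orthogonal projection of $L^2(B_r(x),\R^{Qm})$ onto the
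orthogonal complement of $u$. Thus
\[
\|\Pi F\|=\min_{\alpha\in\R}\|F-\alpha u\|_{L^2(B_r(x))}.
\]

\begin{lem}\label{l:two}
There is $c=c(n,m,Q,\Lambda)>0$ with the following property. For every $x\in K$ and $r\in(0,1]$ there is an orthogonal
projection $P$ of $\R^n$ of rank two such that
\[
\|\Pi\,\de_eu\|^2\ge c\,\frac{h(x,r)}{r^2}\,|Pe|^2\qquad\forall\;e\in\R^n.
\]
\end{lem}

\begin{proof}
Let $v$ be the multiple of $u(x+r\,\cdot)$ with $\|v\|_{L^2(B_1)}=1$. It is Dir-minimizing with zero average,
and by \eqref{e:growth}
\begin{equation}\label{e:class}
v(0)=Q\pt0,\qquad\int_{B_1}|Dv|^2\le q\Lambda,\qquad\int_{B_s}|v|^2\ge s^q\quad\forall\;s\in(0,1].
\end{equation}
It suffices to bound from below, uniformly over all such $v$, the second largest eigenvalue of the nonnegative quadratic form
\[
e\mapsto\min_{\alpha\in\R}\|\de_ev-\alpha v\|^2_{L^2(B_1)}=\|\de_ev\|^2_{L^2(B_1)}-\langle\de_ev,v\rangle^2_{L^2(B_1)}.
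\]
Indeed, we can then take for $P$ the projection onto the span of the top two eigenvectors.

Suppose there is no such bound. After rotations, we find functions $v_j$ as above and numbers $\lambda_{j,i}$, with
$|\lambda_{j,i}|^2\le q\Lambda$, such that
\[
\|\de_iv_j-\lambda_{j,i}v_j\|_{L^2(B_1)}\to0\qquad\text{for }i=1,\dots,n-1.
\]
Let $U:=(-\frac1{2n},\frac1{2n})^n\subset B_{1/2}$. By \S~\ref{s:cpt}, along a subsequence $\lambda_{j,i}\to\lambda_i$
and $v_j\to w$ uniformly in $U$, where $w$ is Dir-minimizing in $U$.
The limit has zero average and, by \eqref{e:class}, $w(0)=Q\pt0$ and $w\not\equiv Q\pt0$ in $U$.

For every $T\in\Iq(\R^m)$ and $i<n$ we have
\[
\big|\de_i\,\cG(e^{-\lambda\cdot z'}v_j,T)\big|\le e^{-\lambda\cdot z'}\,|\de_iv_j-\lambda_iv_j|\to0\quad\text{in }L^2(U).
\]
So the continuous function $\cG(e^{-\lambda\cdot z'}w,T)$ is independent of $z'$. As $T$ is arbitrary, the same is true of
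$e^{-\lambda\cdot z'}w$. This contradicts Lemma~\ref{l:rigid}.
\end{proof}

\subsection{Approximating planes}\label{s:planes}

\begin{prop}\label{p:planes}
The set $K$ satisfies the hypotheses of \S~\ref{s:hyp} with $d=2$, $p=q+1$, $M=2C_1\Lambda$ and
\[
W(y,r):=C_1\int_0^2\min\Big\{\frac sr,\frac rs\Big\}\,I'(y,s)\,ds,
\]
where $C_1=C_1(n,m,Q,\Lambda)$.
\end{prop}

\begin{proof}
Since $\int_0^\infty\min\{s/r,r/s\}\,\frac{dr}r=2$ and $\int_0^2I'(y,s)\,ds\le\Lambda$, hypothesis (ii) follows from Fubini's theorem.

To prove (i), fix $x\in K$ and $r\in(0,1]$. For $y\in\R^n$ let $F_y(z):=Du(z)\,(z-y)$.
The map $y\mapsto\Pi F_y$ is affine, so $\|\Pi F_y\|$ attains its minimum at some $y_*\in\R^n$.
Then $\Pi F_{y_*}$ is orthogonal to $\Pi F_y-\Pi F_{y_*}=\Pi\,\de_{y_*-y}u$ for every $y$.
Let $P$ be given by Lemma~\ref{l:two}, and set $V_{x,r}:=y_*+\ker P$. We obtain
\begin{equation}\label{e:lower}
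\|\Pi F_y\|^2\ge\|\Pi\,\de_{y_*-y}u\|^2\ge c\,\frac{h(x,r)}{r^2}\,\dist(y,V_{x,r})^2 .
\end{equation}

Now let $y\in K$ and $R:=r+|x-y|\le2$, so that $B_r(x)\subset B_R(y)\subset B_{2R}(x)$. Take $\alpha:=I(y,R)$.
On $\de B_s(y)$ we have $F_y=s\,\de_\nu u$, so \eqref{e:mono} gives
\begin{align*}
\|\Pi F_y\|^2\le\int_{B_R(y)}|F_y-\alpha u|^2
&=\int_0^RH(y,s)\Big(\frac s2\,I'(y,s)+\big(\alpha-I(y,s)\big)^2\Big)ds\\
&\le\Big(\frac12+\Lambda\Big)H(y,R)\int_0^Rs\,I'(y,s)\,ds .
\end{align*}
In the last line we used that $H$ is nondecreasing, that $0\le\alpha-I(y,s)\le\Lambda$, and that
$\int_0^R(\alpha-I)\,ds=\int_0^RsI'\,ds$.
Next, for $s\le R$ we have $s\le\frac{R^2}r\min\{\frac sr,\frac rs\}$, while by \eqref{e:growth}
\[
R\,H(y,R)\le q\,h(y,R)\le q\,h(x,2R)\le q\,(2R/r)^q\,h(x,r).
\]
With $C_1:=c^{-1}(\frac12+\Lambda)\,q\,2^q$, we conclude that
\[
\|\Pi F_y\|^2\le c\,h(x,r)\,(R/r)^{q+1}\,W(y,r).
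\]
Comparison with \eqref{e:lower} proves (i), because $R/r=1+|x-y|/r$.
\end{proof}

\subsection{Minkowski dimension}

\begin{proof}[Proof of Theorem~\ref{t:main}]
As in \S~\ref{s:prelim}, we may assume that $u$ has zero average.
If $n=1$, Lemma~\ref{l:rigid} shows that $\Delta_Q$ is open as well as closed in $\Omega$, so it is empty.

Let $n\ge2$. After a dilation we may assume $\dist(\Omega',\de\Omega)=5$.
Then $\Delta_Q\cap\overline{\Omega'}$ is a finite union of compact sets $K$ of the kind fixed at the beginning of this section.
By Proposition~\ref{p:planes} and Theorem~\ref{t:abstract}, each of them satisfies $|\cT_r(K)|\le Cr^2$ for $r\le1$.
Summing gives \eqref{e:main} for $r\le1$. For $1<r<5$ the left-hand side of \eqref{e:main} is at most $|\Omega|\le|\Omega|\,r^2$.
The last assertion follows from $r^2\le\dist(\Omega',\de\Omega)^{\kappa_0}\,r^{2-\kappa_0}$.
\end{proof}

\end{document}
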